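\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Oct}{\mathbb O}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Monochromatic Boxes of Large Volume in Colored Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it box} in a $d$-dimensional grid is a product of $d$ two-element sets. Every $c$-coloring of a large grid has a monochromatic box. What fraction of the grid's volume can such a box be required to enclose? An argument of Carbery, Christ, and Wright gives $c^{-2^{d-1}}$, up to logarithmic factors. The sharpness of this exponent is the volume form of the Erd\H{o}s box problem, and was known only for $d\le 3$. We prove that it is sharp for $d=4$, raising the exponent achieved by colorings from $5$ to the optimal value $8$. We also improve the known exponent for every $d\ge5$. For large $d$ we more than double it, from $(1+o(1))2^d/d$ to $(20/9-o(1))2^d/d$.
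\end{abstract}

\section{Introduction}

Write $[t]=\{1,\ldots,t\}$, and let $R=[a_1]\times\cdots\times[a_d]$ be a {\it grid}. A {\it box} in $R$ is a subset $\{b_1,b_1'\}\times\cdots\times\{b_d,b_d'\}$ with $b_i\ne b_i'$ for all $i$. Its {\it relative volume} is
$$
\prod_{i=1}^d \frac{|b_i-b_i'|}{a_i}.
$$
Call $R$ {\it $(c,\eps)$-forcing} if every coloring $R\to[c]$ has a monochromatic box of relative volume at least $\eps$. Let $W(c,d)$ be the supremum of the $\eps$ for which some $d$-dimensional grid is $(c,\eps)$-forcing. We study the rate at which this quantity decays,
$$
\alpha(d)=\liminf_{c\to\infty}\frac{\log (1/W(c,d))}{\log c}.
$$
It is convenient to color all grids at once. Boxes in $[0,1)^d$ are defined in the same way, and the {\it volume} of such a box is the product of its side lengths. If $[0,1)^d$ has a $c$-coloring whose monochromatic boxes all have volume at most $\eps$, then $W(c,d)\le\eps$, as one sees by placing $x\in R$ at the point with coordinates $(x_i-1)/a_i$.

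Cooper, Fenner, and Purewal \cite{CFP} asked which grids force a monochromatic box of any size. They showed that the least $n=N(c,d)$ for which $[n]^d$ does so is $O(c^{2^{d-1}})$. The density counterpart of that bound is a classical result on the Tur\'an numbers of hyperoctahedra.

\begin{theorem}[Erd\H{o}s \cite{E}]
A subset of $[n]^d$ containing no box has density $O(n^{-1/2^{d-1}})$.
\end{theorem}

The {\it box problem} asks whether $2^{d-1}$ is the correct exponent. Box-free sets of density $\Omega(n^{-1/k})$ are known for the following values of $k$. Projective planes give $k=2$ for $d=2$. For $d=3$, Katz, Krop, and Maggioni \cite{KKM} obtained $k=3$, and Menezes \cite{M3} recently reached the optimal $k=4$. For $d=4$ the record is $k=5$, also due to Menezes \cite{M4}. For $d\ge 5$ it is $k=\ceil{(2^d-1)/d}$, due to Conlon, Pohoata, and Zakharov \cite{CPZ}, who built on work of Gunderson, R\"odl, and Sidorenko \cite{GRS}. This last value exceeds the one given by the probabilistic deletion method by less than $1$. (See \cite{CXY} for limits of the method of \cite{CPZ}.)

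The volume form of the problem comes from harmonic analysis. In their study of sublevel sets, Carbery, Christ, and Wright \cite{CCW} were led to bound the measure of a set that contains no box of large volume; see also \cite{K,KKM}. Their argument gives $\alpha(d)\le 2^{d-1}$. In the other direction, suppose that $[n]^d$ has a $c$-coloring with no monochromatic box, and use it to color the $n^d$ congruent cells of $[0,1)^d$. Every monochromatic box then has a side shorter than $1/n$, so
$$
W(c,d)\le \frac{1}{N(c,d)-1}.
$$
Moreover, $[n]^d$ can be covered by $O(\delta^{-1}\log n)$ random cyclic translates of any subset of density $\delta$. Each construction listed above therefore gives $\alpha(d)\ge k$, and a positive answer to the box problem would give $\alpha(d)=2^{d-1}$. To our knowledge, these have been the best lower bounds on $\alpha(d)$.

We prove that
$$
\alpha(4)=8,\qquad
\alpha(d)\ge\ceil{\frac{2^d-1}{d}+\frac{d-1}{2}},\qquad
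\alpha(d)\ge\left(\frac{20}{9}-o(1)\right)\frac{2^d}{d}.
$$
The first statement determines the exponent in the lowest open dimension. The other two improve the known bound in all higher dimensions. Our colorings do have monochromatic boxes of small volume, so they give no new bound for box-free sets. That problem remains open for $d\ge4$, and the value of $\alpha(d)$ remains open for $d\ge5$.

Section~\ref{sec:force} recalls why $\alpha(d)\le2^{d-1}$. Section~\ref{sec:transfer} shows how to obtain a coloring from a family of multilinear forms with no common nontrivial zero. Section~\ref{sec:four} finds an optimal family for $d=4$ in the octonions, and Section~\ref{sec:alt} builds families in every dimension from alternating forms. Section~\ref{sec:large} treats large $d$ by working in characteristic two. Finally, Section~\ref{sec:fields} considers how the choice of field limits the method.

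We assume throughout that $c,d\ge2$. Constants implied by $O$ and $\Omega$ may depend on $d$ but not on $c$ or $n$. The notation $o(\cdot)$ refers to $d\to\infty$ unless we say otherwise, and $\log$ has base $2$.

\section{Large grids force large boxes}\label{sec:force}

Nothing in this section is new. We include the argument of \cite{CCW} so that both sides of Theorem~\ref{thm:four} are proved here.

\begin{theorem}\label{thm:force}
$W(c,d)=\Omega\big(c^{-2^{d-1}}(\log c)^{1-d}\big)$. In particular, $\alpha(d)\le 2^{d-1}$.
\end{theorem}

The theorem rests on a statement about a single color class.

\begin{lemma}\label{lem:ccw}
Let $0<\eps\le e^{-2}$, and let $E\subseteq[0,1)^d$ have measure $\delta$. If every box contained in $E$ has volume at most $\eps$, then
$$
\delta^{2^{d-1}}\le e\,\eps\,\big(2\ln(1/\eps)\big)^{d-1}.
$$
\end{lemma}

\begin{proof}
For $x,x'\in[0,1)^{d-1}$, let $Z(x,x')$ be the measure of the set of $z$ such that $\prod_{i<d}\{x_i,x_i'\}\times\{z\}\subseteq E$. Let $\delta_z$ be the measure of the slice of $E$ at height $z$. Applying Cauchy--Schwarz $d-1$ times in each slice, and then Jensen's inequality, we get
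$$
\iint Z(x,x')\,dx\,dx'\ge\int_0^1\delta_z^{2^{d-1}}\,dz\ge\delta^{2^{d-1}}.
$$
On the other hand, any two of the heights counted by $Z(x,x')$ differ by at most $\eps/\prod_{i<d}|x_i-x_i'|$. Since also $Z\le1$, for $0<\beta<1$ we have
$$
\iint Z(x,x')\,dx\,dx'\le\eps^\beta\iint\prod_{i<d}|x_i-x_i'|^{-\beta}\,dx\,dx'\le\eps^\beta\left(\frac{2}{1-\beta}\right)^{d-1}.
$$
Take $\beta=1-1/\ln(1/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Put $\eps=\kappa c^{-2^{d-1}}(\log c)^{1-d}$. If $\kappa=\kappa(d)>0$ is small enough, the inequality of Lemma~\ref{lem:ccw} fails for all $\delta\ge1/c$. Let $n\ge2/\eps$, and regard a $c$-coloring of $[n]^d$ as a coloring of the cells of $[0,1)^d$. The largest color class contains a box of volume greater than $\eps$. Each side of this box has length $s>\eps$, so the indices of the cells at its two ends differ by at least $ns-1\ge ns/2$. Hence $[n]^d$ is $(c,2^{-d}\eps)$-forcing.
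\end{proof}

\section{Anisotropic families yield colorings}\label{sec:transfer}

For a tuple $v=(v_1,\ldots,v_d)$ and a set $S\subseteq[d]$, write $v_S=(v_i)_{i\in S}$.

\begin{definition}
Let $V$ be a $k$-dimensional vector space over a field $\F$. A {\it $d$-family of dimension $k$} consists of one multilinear form $T_S:V^S\to\F$ for each nonempty $S\subseteq[d]$. The family is {\it anisotropic} if, for all nonzero $v_1,\ldots,v_d\in V$, there is an $S$ with $T_S(v_S)\neq0$.
\end{definition}

\begin{theorem}\label{thm:transfer}
If there is an anisotropic $d$-family of dimension $k$ over $\R$, then $[0,1)^d$ has a measurable $c$-coloring in which every monochromatic box has volume $O\big(c^{-k}(\log c)^{dk}\big)$. In particular, $\alpha(d)\ge k$.
\end{theorem}

We color by the approximate value of
\begin{equation}\label{eqn:F}
F(x_1,\ldots,x_d)=\sum_{\emptyset\ne S\subseteq[d]}T_S(x_S).
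\end{equation}
Given $x,v\in V^d$ and $A\subseteq[d]$, let $x^A$ be obtained from $x$ by replacing $x_i$ with $x_i+v_i$ for each $i\in A$. For nonempty $S$, multilinearity gives
\begin{equation}\label{eqn:diff}
D_S:=\sum_{A\subseteq S}(-1)^{|S\setminus A|}F(x^A)
=T_S(v_S)+\sum_{S'\supsetneq S}T_{S'}(v_S,x_{S'\setminus S}),
\end{equation}
where each argument of $T_{S'}$ is placed in the slot given by its index. When the $x_i$ are small, the last sum is only an error term. Thus we need to control the forms at the single point $x=0$. A box-free construction over a finite field has no such error term, and must control the whole right-hand side of (\ref{eqn:diff}) at every point of the set.

The use of alternating sums goes back to \cite{CCW}, where a sublevel set of a function with a large mixed derivative is seen to contain no large box. Here each coordinate is first spread over $k$ dimensions, and the face $S$ is allowed to depend on the box. The next lemma does the spreading. We use the maximum norm on $\R^k$.

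\begin{lemma}\label{lem:cantor}
For every integer $m\ge2$ there is a step function $\phi:[0,1)\to[0,1]^k$ such that, whenever $|s-s'|\ge2^{-km}$,
$$
|s-s'|\le\big(8m\,\|\phi(s)-\phi(s')\|\big)^k.
$$
\end{lemma}

\begin{proof}
Cut the first $km$ binary digits of $s$ into blocks $u_0,\ldots,u_{m-1}\in\{0,1\}^k$. (We always use the expansion that does not end in all ones.) Put
$$
\theta=\frac12\left(1-\frac1m\right),\qquad \phi(s)=\frac12\sum_{j<m}\theta^ju_j .
$$
If $|s-s'|\ge2^{-km}$, then there is a first index $j<m$ at which the blocks of $s$ and $s'$ differ, and $|s-s'|<2^{-kj}$. Consider a coordinate in which these two blocks differ. Since $(1-1/m)^m\ge1/4$, we obtain
$$
\|\phi(s)-\phi(s')\|\ge\frac{\theta^j}{2}\left(1-\frac{\theta}{1-\theta}\right)
\ge\frac{\theta^j}{2m}\ge\frac{2^{-j}}{8m},
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By anisotropy and the compactness of the unit sphere, there is a $\gamma>0$ such that, for all nonzero $v_1,\ldots,v_d\in\R^k$, some $S$ satisfies
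\begin{equation}\label{eqn:gamma}
|T_S(v_S)|\ge\gamma\prod_{i\in S}\|v_i\|.
\end{equation}
Let $M$ be the sum of the operator norms of the $T_S$, and let $\eta=\gamma/(2M)\le1/2$. Take $\phi$ from Lemma~\ref{lem:cantor} with $m=\ceil{\log c}+1$. Divide $[-M,M]$ into $c$ equal intervals, and color $(s_1,\ldots,s_d)$ by the interval that contains $F(\eta\phi(s_1),\ldots,\eta\phi(s_d))$.

Let $\prod_i\{s_i,s_i'\}$ be a monochromatic box. If one of its sides is shorter than $2^{-km}$, then its volume is less than $c^{-k}$. Otherwise, set $x_i=\eta\phi(s_i)$ and $v_i=\eta\phi(s_i')-x_i$. Then $\|x_i\|\le\eta$ and $0<\|v_i\|\le1$. Choose $S$ as in (\ref{eqn:gamma}). By (\ref{eqn:diff}),
$$
|D_S|\ge(\gamma-M\eta)\prod_{i\in S}\|v_i\|\ge\frac\gamma2\prod_{i=1}^d\|v_i\|.
$$
All the numbers $F(x^A)$ lie in one interval of length $2M/c$, so $|D_S|\le2^dM/c$. Lemma~\ref{lem:cantor} now gives
$$
\prod_{i=1}^d|s_i-s_i'|\le\left(\frac{8m}{\eta}\right)^{dk}\prod_{i=1}^d\|v_i\|^k
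\le\left(\frac{8m}{\eta}\right)^{dk}\left(\frac{2^{d+1}M}{\gamma c}\right)^k,
$$
which is $O(c^{-k}(\log c)^{dk})$.
\end{proof}

\section{The exponent is sharp in four dimensions}\label{sec:four}

\begin{theorem}\label{thm:four}
$\alpha(4)=8$. More precisely,
$$
W(c,4)=\Omega\big(c^{-8}(\log c)^{-3}\big)\qquad\text{and}\qquad W(c,4)=O\big(c^{-8}(\log c)^{32}\big).
$$
\end{theorem}

In view of Theorems~\ref{thm:force} and~\ref{thm:transfer}, it suffices to prove the following.

\begin{lemma}\label{lem:oct}
There is an anisotropic $4$-family of dimension $8$ over $\R$.
\end{lemma}

We use three standard facts about the real octonions $\Oct$, with their Euclidean inner product and conjugation $\bar x=2\langle x,1\rangle-x$ (see \cite{B}).
\begin{enumerate}
\item $|xy|=|x||y|$, so $\Oct$ has no zero divisors.
\item $\langle xy,z\rangle=\langle y,\bar xz\rangle$.
\item For all $x$ and $y$, the span of $1,x,y,xy$ is closed under multiplication.
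\end{enumerate}
The proof is the Cayley--Dickson doubling argument.

\begin{proof}[Proof of Lemma~\ref{lem:oct}]
For $v_1,\ldots,v_4\in\Oct$ and $A\subseteq[3]$, let $p_A$ be the product of the $v_i$ with $i\in A$, taken in increasing order and bracketed from the left. Thus $p_\emptyset=1$ and $p_{\{1,2,3\}}=(v_1v_2)v_3$. For a set $S\subseteq[4]$ with largest element $i$, define the multilinear form
$$
T_S(v_S)=\langle p_{S\setminus\{i\}},v_i\rangle .
$$
Suppose that $v_1,v_2,v_3$ are nonzero and that all fifteen forms vanish. For $0\le i\le3$, let $U_i$ be the span of the $p_A$ with $A\subseteq[i]$. Then $v_i\perp U_{i-1}$ for $1\le i\le4$, and
$$
U_i=U_{i-1}+U_{i-1}v_i\qquad(1\le i\le3).
$$
By Fact 3, each of $U_0$, $U_1$, and $U_2$ is closed under multiplication. Each contains $1$, and so is also closed under conjugation. Hence, for $1\le i\le3$ and $x,z\in U_{i-1}$, Fact 2 gives
$$
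\langle xv_i,z\rangle=\langle v_i,\bar xz\rangle=0 .
$$
So $U_{i-1}v_i$ is orthogonal to $U_{i-1}$, and by Fact 1 it has the same dimension. Therefore $\dim U_i=2^i$. In particular $U_3=\Oct$, which forces $v_4=0$.
\end{proof}

Taking the largest color class with $c=\floor{1/\delta}$, we see that Lemma~\ref{lem:ccw} is sharp for $d=4$ up to logarithmic factors.

\begin{corollary}
For $0<\delta\le1/2$, there is a subset of $[0,1)^4$ of measure at least $\delta$ in which every box has volume $O\big(\delta^8(\log(1/\delta))^{32}\big)$.
\end{corollary}

\section{The exponent improves in every higher dimension}\label{sec:alt}

\begin{theorem}\label{thm:alt}
For every $d\ge2$,
$$
\alpha(d)\ge\ceil{\frac{2^d-1}{d}+\frac{d-1}{2}}.
$$
\end{theorem}

The forms with $|S|=2$ will make $v_1,\ldots,v_d$ linearly independent. The vanishing of the higher forms will depend only on the span of these vectors, and there are far fewer subspaces than tuples. The next lemma is the usual dimension count for isotropic subspaces; compare \cite{BGH}.

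\begin{lemma}\label{lem:alt}
If $d(h-d)<\sum_{s=3}^d\binom ds$, then there are alternating forms $\omega_3,\ldots,\omega_d$ on $\R^h$, with $\omega_s$ of degree $s$, that do not all vanish on any $d$-dimensional subspace.
\end{lemma}

\begin{proof}
We may assume that $h\ge d$. Let $X$ be the vector space of all tuples $\omega=(\omega_3,\ldots,\omega_d)$. For a $d$-dimensional subspace $P$, every alternating form on $P$ extends to $\R^h$. So the tuples vanishing on $P$ form a subspace of $X$ of codimension $\sum_{s=3}^d\binom ds$. The pairs $(P,\omega)$ with $\omega$ vanishing on $P$ thus form a vector bundle over the Grassmannian, whose total space is a manifold of dimension
$$
d(h-d)+\dim X-\sum_{s=3}^d\binom ds<\dim X .
$$
Its projection to $X$ has measure zero. Any $\omega$ outside this projection will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $k$ be the claimed bound and let $h=k-1$. Then $dh<2^d-1+\binom d2$, so
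$$
d(h-d)<2^d-1-d-\binom d2=\sum_{s=3}^d\binom ds .
$$
Take $\omega_3,\ldots,\omega_d$ from Lemma~\ref{lem:alt}. Write $v_i=(t_i,w_i)\in\R\times\R^h$, and set
$$
T_{\{i\}}=t_i,\qquad T_{\{i,j\}}=\langle w_i,w_j\rangle,\qquad T_S=\omega_{|S|}(w_S)\quad(|S|\ge3).
$$
Suppose that the $v_i$ are nonzero and that all these forms vanish. Then the $w_i$ are nonzero and pairwise orthogonal, so they are a basis of a $d$-dimensional subspace $P$. Each $\omega_s$ vanishes on every $s$ of these basis vectors, and hence on $P$. This is a contradiction, so the family is anisotropic and Theorem~\ref{thm:transfer} applies.
\end{proof}

Figure~\ref{fig:table} compares the bounds for small $d$.

\begin{figure}[htp]
\centering
\begin{tabular}{l|rrrrrrrrr}
$d$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\ \hline
From box-free sets & 2 & 4 & 5 & 7 & 11 & 19 & 32 & 57 & 103\\
Theorems~\ref{thm:four} and~\ref{thm:alt} & 2 & 4 & 8 & 9 & 13 & 22 & 36 & 61 & 107\\
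Upper bound $2^{d-1}$ & 2 & 4 & 8 & 16 & 32 & 64 & 128 & 256 & 512
\end{tabular}
\caption{Lower and upper bounds on $\alpha(d)$.}\label{fig:table}
\end{figure}

\section{The exponent more than doubles in high dimensions}\label{sec:large}

\begin{theorem}\label{thm:large}
As $d\to\infty$,
$$
\alpha(d)\ge\left(\frac{20}{9}-o(1)\right)\frac{2^d}{d}.
$$
\end{theorem}

There are about $2^{dk}$ tuples in $(\F_2^k)^d$. If the forms $T_S$ are chosen at random, in the manner of \cite{CPZ}, then a union bound gives anisotropy for $k$ up to about $2^d/d$. We improve on this twice. First, we make the forms depend on monomials that satisfy many multiplicative relations, so that the union bound has only about $2^{9dk/10}$ terms. Second, we arrange for many faces $S$ to detect each box, and choose one that accounts for only half of the digits shared by the ends of its sides. This gains a factor of $2$.

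We need three lemmas. The relations among the monomials will come from the cycles of a graph.

\begin{lemma}\label{lem:graph}
For even $n\to\infty$, there is a graph on $n$ vertices with between $5n/2-o(n)$ and $5n/2$ edges such that
$$
\sum_C\left(\frac{15}{64}\right)^{|C|}=o(1),
$$
where the sum is over all cycles $C$ and $|C|$ denotes length.
\end{lemma}

\begin{proof}
We use the configuration model \cite{Bo}: attach five half-edges to each vertex, and match the half-edges uniformly at random. Count loops and pairs of parallel edges as cycles of lengths $1$ and $2$. For $1\le\ell\le n$, the expected number of cycles of length $\ell$ is
$$
\frac{1}{2\ell}\prod_{i=0}^{\ell-1}\frac{20(n-i)}{5n-2i-1}\le4^\ell,
$$
since the factor with $i=0$ is at most $5$ and the others are at most $4$. Let $g=\floor{(\log n)/3}$. The expected number of cycles of length at most $g$ is at most $2n^{2/3}$. The expected sum of $(15/64)^{|C|}$ over the longer cycles is at most $\sum_{\ell>g}(15/16)^\ell=o(1)$. By Markov's inequality, there is an outcome in which both quantities are at most three times these bounds. Delete one edge from each cycle of length at most $g$.
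\end{proof}

In what follows, a {\it power of two} is one of $1,2,4,\ldots$.

\begin{lemma}\label{lem:lattice}
There is a subgroup $\Lambda$ of $\Z^d$ of rank at most $(9/10+o(1))d$ with the following property. All but $o(2^d)$ of the sets $S\subseteq[d]$ are the support of a vector $e(S)\in\Lambda$ whose nonzero entries are powers of two.
\end{lemma}

\begin{proof}
Let $n$ be the largest even integer with $n\le d/15$. Take the graph of Lemma~\ref{lem:graph}, let $E$ be its edge set, and orient the edges arbitrarily. Since $6|E|\le d$, we may assign to each edge $f$ two three-element sets $P_f,Q_f\subseteq[d]$, with all these sets disjoint. Let $\Lambda$ consist of the $e\in\Z^d$ for which there are rational numbers $y_u$, one for each vertex $u$, satisfying
\begin{equation}\label{eqn:tension}
\sum_{i\in P_f}e_i-\sum_{i\in Q_f}e_i=y_w-y_u\qquad\text{for every edge $f$ from $u$ to $w$.}
\end{equation}
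The left-hand sides define a surjection $\Q^d\to\Q^E$, and the right-hand sides range over a subspace of dimension at most $n$. So the rank of $\Lambda$ is at most
$$
d-|E|+n=d-\left(\tfrac32-o(1)\right)n=\left(\tfrac9{10}+o(1)\right)d .
$$

Given $S$, call an edge $f$ {\it rigid} if $S$ misses at least one of $P_f$ and $Q_f$. For uniformly random $S$, the edges are rigid independently, each with probability $1-(7/8)^2=15/64$. By Lemma~\ref{lem:graph}, the rigid edges form a forest with probability $1-o(1)$. Fix an $S$ for which they do.

Working outward from a root in each tree, choose integers $z_u$ such that, for every rigid edge $f$ from $u$ to $w$,
$$
z_w-z_u=\begin{cases}
1&\text{if $S$ meets $P_f$ only,}\\
-1&\text{if $S$ meets $Q_f$ only,}\\
0&\text{if $S$ meets neither.}
\end{cases}
$$
Add a constant so that every $z_u\ge2$, and put $y_u=2^{z_u}$. Each $y_u$ can be written as a sum of one, of two, or of three powers of two. So it can be {\it split} over any nonempty set of at most three coordinates, with each coordinate receiving a power of two. For each edge $f$ from $u$ to $w$, proceed as follows.
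\begin{enumerate}
\item If $S$ meets both sets, split $y_w$ over $S\cap P_f$ and $y_u$ over $S\cap Q_f$.
\item If $S$ meets $P_f$ only, then $y_w-y_u=y_u$. Split $y_u$ over $S\cap P_f$.
\item If $S$ meets $Q_f$ only, then $y_w-y_u=-y_w$. Split $y_w$ over $S\cap Q_f$.
\item If $S$ meets neither, then $y_w=y_u$ and there is nothing to do.
\end{enumerate}
Give the remaining coordinates in $S$ the value $1$, and those outside $S$ the value $0$. The resulting vector $e(S)$ satisfies (\ref{eqn:tension}).
\end{proof}

For the rest of this section, let $d$ be large and put
$$
r=\floor{d^{1/3}},\qquad \eta=r^{-1/3}.
$$
Given $k$, let $K=\F_{2^k}$ and let $L$ be its extension of degree $r$. Call a tuple $w\in(L^\times)^d$ {\it tame} if at most $r$ of its coordinates lie outside $K$.

\begin{lemma}\label{lem:robust}
For some $k\ge(10/9-o(1))2^d/d$, there are $\F_2$-multilinear forms $T_S:L^S\to\F_2$ such that every tame $w$ has $T_S(w_S)\neq0$ for more than $\eta2^d$ nonempty sets $S$.
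\end{lemma}

\begin{proof}
Take $\Lambda$ from Lemma~\ref{lem:lattice} and let $\rho$ be its rank. Let $\cS$ be the collection of nonempty sets for which $e(S)$ is defined. For $e\in\Z^d$ write $w^e=\prod_iw_i^{e_i}$. Choose independent, uniformly random $\F_2$-linear maps $\lambda_S:L\to\F_2$, and put
$$
T_S(w_S)=\lambda_S\big(w^{e(S)}\big)\qquad(S\in\cS).
$$
Put $T_S=0$ for the other nonempty sets. These forms are multilinear over $\F_2$, because $e(S)$ has support $S$ and squaring is additive in $L$.

We bound the number of different lists $(w^{e(S)})_{S\in\cS}$ that arise from tame tuples. For $w\in(K^\times)^d$, the list is determined by the values of $w^e$ on a basis of $\Lambda$, so there are at most $2^{\rho k}$ such lists. Every tame tuple is the coordinatewise product of a member of $(K^\times)^d$ and a tuple with at most $r$ coordinates different from $1$. There are at most $\binom dr|L|^r\le2^{d+r^2k}$ tuples of the second kind. In all, there are at most $2^{d+(\rho+r^2)k}$ lists.

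Every entry of a list is nonzero. Hence, for a fixed list, the values $T_S(w_S)$ with $S\in\cS$ are independent fair bits. The probability that at most $\eta2^d$ of them are nonzero is at most
$$
2^{-|\cS|}\sum_{i\le\eta2^d}\binom{2^d}{i}\le2^{-|\cS|+H(\eta)2^d},
$$
where $H$ is the binary entropy function. The union bound over all lists therefore succeeds for
$$
k=\floor{\frac{|\cS|-H(\eta)2^d-d-1}{\rho+r^2}}.
$$
The numerator is $(1-o(1))2^d$, and the denominator is at most $(9/10+o(1))d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Fix $d$ large enough that $\eta<1/3$, and take $k$ and the forms $T_S$ from Lemma~\ref{lem:robust}. Extend each $T_S$ to an $\F_2[t]$-multilinear map $L[t]^S\to\F_2[t]$ by the rule
$$
T_S\big((u_it^{j_i})_{i\in S}\big)=T_S(u_S)\,t^{\sum_{i\in S}j_i}\qquad(u_i\in L).
$$
Define $F$ by (\ref{eqn:F}). Identity (\ref{eqn:diff}) continues to hold.

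Let $c$ be so large that $m=\floor{\log c}\ge d/\eta$, and put $\ell=\ceil{2m/r}$. Since $m\ge r$, we have $\ell\le3m/r$. Fix bijections $\{0,1\}^k\to K$ and $\{0,1\}^{rk}\to L$. From the binary expansion of $s\in[0,1)$, read first $\ell$ blocks of $k$ digits and then $\ell$ blocks of $rk$ digits. This uses at least $2mk$ digits, and produces elements
$$
u_0,\ldots,u_{\ell-1}\in K,\qquad u_\ell,\ldots,u_{2\ell-1}\in L.
$$
Set $\phi(s)=\sum_{j<2\ell}u_jt^{j+1}$. Give the point $(s_1,\ldots,s_d)$ the color
$$
F(\phi(s_1),\ldots,\phi(s_d))\bmod t^m .
$$
There are at most $2^m\le c$ colors. Let $J=2(1-3\eta)m$. We claim that every monochromatic box has volume less than $2^{-kJ}$.

Consider a box $\prod_i\{s_i,s_i'\}$ of volume at least $2^{-kJ}$, and let $q_i$ be the number of leading binary digits shared by $s_i$ and $s_i'$. Since $|s_i-s_i'|<2^{-q_i}$, we have $\sum_iq_i<kJ<2mk$. So for each $i$ there is a first index $j_i<2\ell$ at which the blocks of $s_i$ and $s_i'$ differ. As $q_i\ge kj_i$,
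$$
\sum_{i=1}^dj_i<J<2m\le r\ell .
$$
Put $x_i=\phi(s_i)$ and $v_i=\phi(s_i')-x_i$. The lowest term of $v_i$ is $w_it^{j_i+1}$ for some $w_i\in L^\times$, and $w_i\in K$ when $j_i<\ell$. Fewer than $r$ indices have $j_i\ge\ell$, so $w$ is tame.

Now choose $S\subseteq[d]$ uniformly at random, and let $Z=\sum_{i\in S}j_i$. The mean of $Z$ is less than $(1-3\eta)m$, and its variance is
$$
\frac14\sum_{i=1}^dj_i^2\le\frac14\cdot2\ell\cdot2m\le\frac{3m^2}{r}=3\eta^3m^2 .
$$
By Chebyshev's inequality, the probability that $Z\ge(1-\eta)m$ is at most $3\eta/4$. By Lemma~\ref{lem:robust}, the probability that $S$ is nonempty and $T_S(w_S)\ne0$ exceeds $\eta$. Hence there is an $S$ with $T_S(w_S)\neq0$ and
$$
\nu:=\sum_{i\in S}(j_i+1)<(1-\eta)m+d\le m .
$$
For this $S$, the lowest term of $T_S(v_S)$ is $t^\nu$. Every other term on the right of (\ref{eqn:diff}) is divisible by $t^{\nu+1}$, since each $x_i$ is divisible by $t$. Thus $D_S\not\equiv0\pmod{t^m}$. On a monochromatic box every $D_S$ vanishes modulo $t^m$, so the claim holds.

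It follows that $W(c,d)\le2^{-kJ}=O\big(c^{-2(1-3\eta)k}\big)$. Therefore $\alpha(d)\ge2(1-3\eta)k$, which is at least $(20/9-o(1))2^d/d$.
\end{proof}

\section{Other Fields}\label{sec:fields}

An anisotropic $d$-family has dimension at most $2^{d-1}$ over any field. Indeed, once $v_1,\ldots,v_{i-1}$ are chosen, the sets with largest element $i$ impose only $2^{i-1}$ linear conditions on $v_i$. Whether this bound is attained depends on the field.

\begin{proposition}\label{prop:fields}
For $d\ge6$, there is no anisotropic $d$-family of dimension $2^{d-1}$ over $\R$. For every $d$, there is one over the field of rational functions in $d-1$ variables over $\F_2$.
\end{proposition}

\begin{proof}
Suppose that such a family exists over $\R$, and let $m=2^{d-2}$. Choose nonzero $v_1,\ldots,v_{d-2}$, one at a time, so that all forms with $S\subseteq[d-2]$ vanish. The sets containing exactly one of $d-1$ and $d$ confine each of $v_{d-1}$ and $v_d$ to a subspace of dimension at least $m$. The remaining $m$ forms then give a bilinear map $\R^m\times\R^m\to\R^m$ with no zero divisors. By the theorem of Bott and Milnor \cite{BM} and Kervaire \cite{Ke}, such a map exists only for $m\in\{1,2,4,8\}$. So $d\le5$.

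For the second statement, regard $V=\F_2(z_1,\ldots,z_{d-1})$ as a vector space over $\F_2(z_1^2,\ldots,z_{d-1}^2)$, with the $2^{d-1}$ squarefree monomials as a basis. Let $T_S(v_S)$ be the coefficient of $1$ in $\prod_{i\in S}v_i$. Given nonzero $v_1,\ldots,v_d$, we may rescale them to be polynomials. The exponent vectors of their lexicographically leading monomials are linearly dependent modulo $2$. So for some nonempty $S$, the leading monomial of $\prod_{i\in S}v_i$ has only even exponents, and then $T_S(v_S)\ne0$.
\end{proof}

The second family does not yield a coloring by our methods. Its anisotropy comes from a valuation of rank $d-1$, whereas we rely on the digit expansions available in a locally compact field.

Over $\F_2$ itself there is no such difficulty. The proof of Theorem~\ref{thm:large}, with all blocks of length $k$ and without the appeal to Chebyshev's inequality, shows that an anisotropic $d$-family of dimension $k$ over $\F_2$ gives $\alpha(d)\ge k$. A positive answer to the following question would therefore determine $\alpha(d)$ up to an absolute constant factor.

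\begin{question}
Is there an absolute constant $\kappa>0$ such that, for every $d$, some anisotropic $d$-family over $\F_2$ has dimension at least $\kappa2^d$?
\end{question}

\end{document}
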